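\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bB}{{\mathbb B}_d}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Traces on Singular Varieties]{The Characteristic Function And The Helton--Howe Trace Formula On Singular Varieties}
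\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Helton--Howe formula expresses the trace of an antisymmetric sum of $2d$ Toeplitz operators as an integral over the unit ball of $\bC^d$. For a quotient module living on a variety of dimension $m$, the corresponding sums have length $2m$. The recently proved Arveson--Douglas conjecture stops just short of putting them in the trace class, and it does not give their traces.

We settle both points for every graded quotient module, with no restriction on the singularities. The sums are all of trace class if and only if the module is generically reduced. Their traces are integrals over the variety, counted with multiplicity. For an arbitrary graded module, the same integrals are the limits of the truncated traces. The Drury-Arveson, Hardy, Dirichlet and weighted Bergman spaces are all covered. The main step shows that the characteristic function through the Drury-Arveson kernel is asymptotically normal to the variety.
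\end{abstract}
\maketitle

{\footnotesize \noindent 2020 Mathematics Subject Classification: 47A13, 47B10, 47B35, 46E22.}

\section{Introduction}
Fix integers $d,r\geq 1$. Let $\bB$ be the open unit ball of $\bC^d$ and $\bS$ its boundary. Consider a {\em unitarily invariant kernel}
$$k(z,w)=\sum_{n=0}^{\infty}a_n\la z,w\ra^n,\qquad a_0=1,\quad a_n>0,$$
on $\bB$, with reproducing kernel Hilbert space $H_k$. The choice $a_n\equiv1$ gives the {\em Drury-Arveson kernel}, for which we reserve the letter $s$.

Let $\cP=\bC[z_1,\dots,z_d]\otimes\bC^r$, and let $\cP_n$ be its homogeneous part of degree $n$. A graded submodule $M=\bigoplus M_n$ of $\cP$ determines the {\em quotient module} $\cQ=(H_k\otimes\bC^r)\ominus M$. We write $T_j$ for the compression of $M_{z_j}$ to $\cQ$. The {\em antisymmetric sum} of operators $A_1,\dots,A_l$ is
$$[A_1,\dots,A_l]=\sum_{\sigma}\sgn(\sigma)A_{\sigma(1)}\cdots A_{\sigma(l)},$$
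where $\sigma$ runs over all permutations.

Helton and Howe \cite{HH} proved that an antisymmetric sum of $2d$ Toeplitz operators on the Bergman space, with smooth symbols $f_1,\dots,f_{2d}$, has trace $d!\,(2\pi i)^{-d}\int_{\bB}df_1\wedge\dots\wedge df_{2d}$. Tang--Wang--Zheng \cite{TWZ} treated the weighted Bergman and Hardy spaces, and Xia \cite{Xia} the Drury-Arveson space. Douglas \cite{Dou} proposed that a quotient module supported on a variety of dimension $m$ should carry a cyclic cocycle which reflects that variety. In the form given to such cocycles by Helton and Howe, the problem is whether
\begin{equation}\label{HH}
\Tr[A_1,\dots,A_{2m}]=\frac{m!}{(2\pi i)^m}\sum_\nu e_\nu\int_{V_\nu\cap\bB}df_1\wedge\dots\wedge df_{2m}
\end{equation}
for operators $A_j$ on $\cQ$ with polynomial symbols $f_j$. Here the $V_\nu$ are the $m$-dimensional components of the variety and the $e_\nu$ are their multiplicities.

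For varieties which are smooth near $\bS$ and transversal to it, Fang--Wang--Xia \cite{FWX} proved the trace formula on the {\em submodule}, and Wang--Xia \cite{WX} showed that sums of even length {\em greater} than $2m$ have trace zero on the quotient. When a homogeneous variety is smooth away from the origin, Engli\v{s}--Eschmeier \cite{EE} made the Toeplitz calculus of \cite{BG} available on the quotient. Singularities on $\bS$ are outside the scope of these works. The Arveson--Douglas conjecture has now been proved by Bruce--Dor-On \cite{BD} and by Ding--Fang--Tang \cite{DFT}. It puts $[A_1,\dots,A_{2m}]$ in every Schatten class of exponent greater than one. To reach the trace class one needs a cancellation among its terms.

We shall show that these sums are all of trace class precisely when $\cP/M$ is {\em generically reduced}, and that \eqref{HH} holds in that case. This includes the ideal of every homogeneous variety. With truncated traces on the left, \eqref{HH} holds in the limit for every $M$. This is Theorem \ref{main}.

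The positivity that we use also underlies the idea of Bhattacharyya and Jindal \cite{BJ} that an invariant subspace of $H_k$ is best described by a characteristic function through a complete Nevanlinna-Pick kernel, rather than through $k$ itself. Section \ref{setting} identifies that function for a graded module. Its Gram matrix is positive, and the Hilbert function gives its trace exactly. In Section \ref{trace} we show that the directions normal to the variety already account for the whole of this trace. Positivity then leaves nothing for the tangential directions, and this takes the place of a Toeplitz calculus.

\section{Graded quotients and the characteristic function}\label{setting}

\subsection{The modules}
Put $\cF=\cP/M$. Let $I$ be its annihilator and $V\subseteq\bC^d$ the zero set of $I$. We assume that $m=\dim V\geq1$ and put $c=d-m$. Let $V_\nu$ be the irreducible components of $V$ of dimension $m$, let $\fp_\nu$ be their prime ideals, and let $e_\nu$ be the length of the localization $\cF_{\fp_\nu}$. The Hilbert function $h(n)=\dim\cP_n/M_n$ is, for large $n$, a polynomial with leading term
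\begin{equation}\label{hilb}
\Big(\sum_\nu e_\nu\deg V_\nu\Big)\frac{n^{m-1}}{(m-1)!}.
\end{equation}

\begin{definition}
The module $\cF$ is called generically reduced if $\fp_\nu\cF_{\fp_\nu}=0$ for every $\nu$.
\end{definition}

This places no condition on embedded or lower dimensional components. Put $V'=\bigcup V_\nu$ and $J=\bigcap\fp_\nu$. Let $V^\circ$ be the set of regular points of $V'$. We use the following classical facts, for which see \cite{Chi}. Each $V_\nu\cap V^\circ$ has connected image in projective space. The surface measure $\sigma_\nu$ of $V_\nu\cap\bS$ has mass $2\pi^m\deg V_\nu/(m-1)!$. Stokes' theorem holds on $V_\nu\cap\bB$. A projective variety of dimension $l$ can be covered by $O(\rho^{-2l})$ balls of radius $\rho$. We also use the \L ojasiewicz inequality \cite{BM}: if $f$ and $g$ are continuous semialgebraic functions on $\bS$ and $f$ vanishes wherever $g$ does, then $|f|\lesssim|g|^\gamma$ for some $\gamma\in(0,1]$. Here and below, $\lesssim$ means inequality up to a constant factor.

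Choose homogeneous generators $g_a$ of $J$ and let $G=(\partial_jg_a)_{a,j}$ be their Jacobian matrix. At a point of $V'$, its rank is at most $c$, with equality exactly on $V^\circ$. For $z\in V^\circ$, let $\varpi(z)$ be the orthogonal projection of $\bC^d$ onto the normal space $\operatorname{Ran}G(z)^*$. Let $\epsilon_i$ be the $i$-th elementary symmetric function of the eigenvalues of $G^*G$, and set
$$\Phi=\epsilon_c,\qquad\Lambda=\sum_{i=0}^{c-1}(-1)^{c-1-i}\epsilon_i\,(G^*G)^{c-i}.$$
If $c=0$, this means $\Phi=1$ and $\Lambda=0$. Both are polynomial in $z,\bar z$ and invariant under the circle action $z\mapsto e^{it}z$. The function $\Phi$ is the sum of the squared moduli of the $c\times c$ minors of $G$. Diagonalizing $G^*G$ gives $\Lambda=\Phi\varpi$ on $V^\circ$. Hence
\begin{equation}\label{Lambda}
\Lambda^2=\Phi\Lambda\quad\text{and}\quad\Tr\Lambda=c\,\Phi\qquad\text{on }V'.
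\end{equation}

Multivectors will be formed from the complex span of the $\partial_j$ and $\bar\partial_j$, and paired with forms by determinants. At $z\in V^\circ\cap\bS$ this span splits as $\cT_z\oplus\cN_z$, the complexified tangent and normal spaces of $V^\circ$. Define
\begin{equation}\label{theta}
\vartheta=\sum_{i,j}(\delta_{ij}-\bar z_iz_j-\varpi_{ji})\,\bar\partial_i\wedge\partial_j=\frac1{2i}\sum_{a=1}^{m-1}x_a\wedge y_a .
\end{equation}
In the last expression, $x_1,\dots,x_{m-1}$ is a unitary basis of $T_zV^\circ\cap z^\perp$, viewed as real tangent vectors, and $y_a$ is the image of $x_a$ under the complex structure. Thus $\vartheta\in\bigwedge^2\cT_z$, $\vartheta^{m-1}\neq0$ and $\vartheta^m=0$. The coefficients of $\Phi\vartheta$ are polynomials.

\subsection{The kernels}
\begin{definition}
The kernel $k$ is called regular if the ratios $w_n=a_n/a_{n+1}$ tend to $1$ and $w_{n+1}-w_n=O(n^{-1-\delta})$ for some $\delta>0$.
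\end{definition}
From now on $k$ is regular. Examples are $(1-\la z,w\ra)^{-t}$ for every $t>0$, and the kernels with $a_n=(n+1)^t$ for every real $t$.

\begin{definition}
A Toeplitz polynomial on $\cQ$ is a linear combination of products of compressions to $\cQ$ of words in the $M_{z_j}$ and $M_{z_j}^*$. Its symbol is the polynomial obtained from this expression on replacing the letters by $z_j$ and $\bar z_j$.
\end{definition}
All polynomials in the $T_j$ and $T_j^*$ are of this kind. So are the compressions of Hardy or Bergman Toeplitz operators with polynomial symbols.

Let $Z_j$ be multiplication by $z_j$ on $H_s\otimes\bC^r$. Multiplying $\cP_n$ by $a_n^{-1/2}$ defines a unitary from $H_k\otimes\bC^r$ onto $H_s\otimes\bC^r$. It preserves $M$, and it turns $M_{z_j}$ into the operator which equals $w_n^{1/2}Z_j$ on $\cP_n$. We make this identification throughout, so that all norms are those of $H_s\otimes\bC^r$.

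Let $\Pi_n$ be the projection onto $\cP_n$ and put $N=\sum(n+1)\Pi_n$. Since $Z_j^*=n^{-1}\partial_j$ on $\cP_n$ for $n\geq1$, we have
\begin{equation}\label{DA}
\begin{gathered}
{}[Z_i^*,Z_j]=N^{-1}(\delta_{ij}-Z_jZ_i^*),\\
\sum_jZ_jZ_j^*=1-\Pi_0,\qquad\sum_jZ_j^*Z_j=1+(d-1)N^{-1}.
\end{gathered}
\end{equation}

\subsection{The Characteristic Function}
Let $Q$ be the projection onto $\cQ=\bigoplus\cQ_n$ and let $P=1-Q$. Operators on $\cQ$ are extended by zero. Put
$$S_j=QZ_jQ=QZ_j,\qquad B_j=PZ_jQ=[Z_j,Q].$$
From \eqref{DA},
$$P-\sum_jZ_jPZ_j^*=P\Pi_0+\sum_jB_jB_j^*.$$
Testing this identity on kernel functions shows that $P=M_\theta M_\theta^*$, where
$$\theta(z)(x_0,x_1,\dots,x_d)=x_0+\sum_j(B_jx_j)(z),\qquad x_0\in M_0,\quad x_1,\dots,x_d\in\cQ.$$
In the terminology of \cite{BJ}, $\theta$ is a characteristic function of $(S_1,\dots,S_d)$ through the kernel $s$. Such factorizations go back to Arveson \cite{Arv} and McCullough--Trent \cite{McT}. We work with the normalized coefficients $b_j=B_jN^{1/2}$ of $\theta$. They form a column $b$, so that $b^*b=\sum_jb_j^*b_j$.

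\begin{lemma}\label{gram}
The operators $C_{ij}=N[S_i^*,S_j]$ satisfy
\begin{equation}\label{Cij}
C_{ij}=\delta_{ij}Q-S_jS_i^*-b_i^*b_j.
\end{equation}
Moreover,
\begin{equation}\label{total}
\Tr(b^*b\,\Pi_n)=c\,h(n)+O(n^{m-2}).
\end{equation}
\end{lemma}
\begin{proof}
We have $S_i^*S_j=QZ_i^*Z_jQ-B_i^*B_j$ and $S_jS_i^*=QZ_jZ_i^*Q$. So \eqref{Cij} follows from \eqref{DA}. Next,
$$\sum_j\Tr(S_j^*S_j\Pi_n)=\sum_j\Tr(S_jS_j^*\Pi_{n+1})=h(n+1).$$
Hence $\Tr(b^*b\,\Pi_n)=(n+d)h(n)-(n+1)h(n+1)$. Since $h$ is eventually a polynomial of degree $m-1$, this gives \eqref{total}.
\end{proof}

The one deep result which we import is the degreewise form of the Arveson--Douglas theorem, due to Ding, Fang and Tang \cite[Theorem A]{DFT}. In our notation it reads as follows.

\begin{thm}\label{AD}
For every graded submodule $M\subseteq\cP$, one has $\|B_j\Pi_n\|\lesssim(n+1)^{-1/2}$. That is, the operators $b_j$ are bounded.
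\end{thm}

\section{The Trace Formula}\label{trace}

\subsection{Calculus modulo negligible operators}
An operator on $\cP$ has {\em degree} $l$ if it maps each $\cP_n$ into $\cP_{n+l}$. It is {\em banded} if it is a finite sum of such operators. We write $X=O(N^a)$ if $X$ is banded and $\|X\Pi_n\|=O(n^a)$. For bounded banded $X$ we have $N^aXN^{-a}-X=O(N^{-1})$, which lets us move powers of $N$ through products.

Call $X$ {\em thin} if it is bounded and banded and $\rank X\Pi_n=O(n^{m-1})$. Let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the trace and Hilbert--Schmidt norms. For thin $X$ and $Y$, write
\begin{align*}
X\equiv Y&\quad\text{if}\quad\|(X-Y)\Pi_n\|_2^2=O(n^{m-1-\delta})\text{ for some }\delta>0,\\
X\approx Y&\quad\text{if}\quad\|(X-Y)\Pi_n\|_2^2=o(n^{m-1}).
\end{align*}
Both relations survive taking adjoints and multiplying by bounded banded operators. By thinness, neither changes if $\|\cdot\|_2^2$ is replaced by $\|\cdot\|_1$. A thin operator which is $O(N^{-\delta})$ is $\equiv0$. The positive number $\delta$ may change from line to line.

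Let $\cA$ be the unital $*$-algebra generated by $Q$, the $Z_j$ and the $b_j$. Let $\cA_0$ be its ideal generated by $Q$. It contains $b_j=b_jQ$, and its elements are thin.

\begin{lemma}\label{central}
If $X\in\cA_0$, then $[Z_i,X]\equiv0$ and $[Z_i^*,X]\equiv0$.
\end{lemma}
\begin{proof}
In view of \eqref{DA} and the Leibniz rule, it suffices to take $X=Q$ or $X=b_j$. The first case is Theorem \ref{AD}. For the second,
$$[Z_i^*,B_j]=P[Z_i^*,Z_j]Q+B_i^*B_j-B_jB_i^*=O(N^{-1}).$$
So $[Z_i^*,b_j]=O(N^{-1/2})$. Now expand the squares in
$$\sum_i\|[Z_i,b_j]\Pi_n\|_2^2\quad\text{and}\quad\sum_i\|[Z_i^*,b_j]\Pi_{n+1}\|_2^2.$$
The cross terms agree. By \eqref{DA}, the two sums therefore differ by
$$(d-1)\Big(\frac1{n+1}-\frac1{n+2}\Big)\|b_j\Pi_n\|_2^2.$$
Hence $[Z_i,b_j]\equiv0$ as well.
\end{proof}

For a polynomial $f(z,\bar z)$ and $X\in\cA_0$, write $fX$ for $f(Z,Z^*)X$. Modulo $\equiv$, this does not depend on the order of the letters, and $f$ may be moved to any position in a product of elements of $\cA_0$. In particular, $fX$ has a representative in $Q\cA Q$ if $X\in Q\cA Q$. Introduce the bivector with operator coefficients
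$$C=\sum_{i,j}C_{ij}\,\bar\partial_i\wedge\partial_j.$$
Its exterior powers are denoted by $C^p$, with $C^0=Q$.

\begin{lemma}\label{symbol}
Let $A_1,\dots,A_{2p}$ be Toeplitz polynomials with symbols $f_1,\dots,f_{2p}$. Then $A_j\equiv f_jQ$ and
$$N^p[A_1,\dots,A_{2p}]\equiv\la C^p,df_1\wedge\dots\wedge df_{2p}\ra.$$
\end{lemma}
\begin{proof}
A word in the $M_{z_j}$ and $M_{z_j}^*$ is the same word in the $Z_j$ and $Z_j^*$ times an operator $U=\sum u_n\Pi_n$. By regularity, $u_n-1=O(n^{-\delta})$ and $u_{n+1}-u_n=O(n^{-1-\delta})$. Thus $UQ\equiv Q$, and $N[U,X]\equiv0$ for every thin $X$.

Insert $P+Q$ between the letters of a compressed word in the $Z_j$ and $Z_j^*$. One term is the same word in the $S_j$ and $S_j^*$. Every other nonzero term $L$ contains a factor $B_i^*$ and a factor $B_j$. Hence $L=O(N^{-1})$, and $NL$ is $\equiv$ to an element of $Q\cA Q$. By Lemma \ref{central}, $N[L,S_j]\equiv N[L,S_j^*]\equiv0$. Also $N[L,L']=O(N^{-1})$ for two such terms.

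So each $A_j$ is a polynomial in the $S_i$, the $S_i^*$ and operators of the types $UQ$ and $L$. Among the commutators of these generators, only $[S_i^*,S_j]$ and its negative contribute after multiplication by $N$. The Leibniz rule gives
$$N[A_1,A_2]\equiv\sum_{i,j}(\bar\partial_if_1\,\partial_jf_2-\partial_jf_1\,\bar\partial_if_2)\,C_{ij},$$
which is the case $p=1$. The general case follows from
$$[A_1,\dots,A_{2p}]=2^{-p}\sum_\sigma\sgn(\sigma)[A_{\sigma(1)},A_{\sigma(2)}]\cdots[A_{\sigma(2p-1)},A_{\sigma(2p)}].\qedhere$$
\end{proof}

We record two algebraic identities. Let $Y_j$ be the antisymmetric sum of $A_1,\dots,A_{2p}$ with $A_j$ omitted, and $Y_{ij}$ the one with $A_i$ and $A_j$ omitted. Sorting the terms by their first or last factor gives
\begin{equation}\label{expand}
\begin{gathered}
{}[A_1,\dots,A_{2p}]=\frac12\sum_j(-1)^{j-1}[A_j,Y_j],\\
Y_j=\sum_{i<j}(-1)^{i-1}A_iY_{ij}+\sum_{i>j}(-1)^{i}A_iY_{ij}.
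\end{gathered}
\end{equation}

\subsection{The singular set}
We next show that few states of $\cQ_n$ live near a subvariety of smaller dimension. Put $\tau_n(X)=n^{1-m}\Tr(\Pi_nX\Pi_n)$ for $n\geq1$. Let $\sigma$ be normalized surface measure on $\bS$ and let $d_n=\binom{n+d-1}{d-1}$, so that $\|q\|^2=d_n\int|q|^2d\sigma$ for $q\in\cP_n$. Define
$$d\mu_n=n^{1-m}d_n\sum_q|q|^2\,d\sigma,$$
where $q$ runs over an orthonormal basis of $\cQ_n$. This measure is circle invariant and has mass $n^{1-m}h(n)$. For homogeneous polynomials $u$ and $v$ of the same degree $l$,
\begin{equation}\label{moment}
\int\bar vu\,d\mu_n=\frac{d_n}{d_{n+l}}\,\tau_n\big(v(Z)^*u(Z)Q\big).
\end{equation}
Both sides vanish if the degrees differ. By \eqref{DA}, it follows that for every polynomial $f(z,\bar z)$ and every order of the letters,
\begin{equation}\label{moment2}
\tau_n(fQ)=\int f\,d\mu_n+O(1/n).
\end{equation}

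\begin{lemma}\label{ball}
Uniformly for $a\in\bS$ and $1\leq l\leq n$, we have
$$\int|\la\zeta,a\ra|^{2l}\,d\mu_n(\zeta)\lesssim l^{1-m}.$$
\end{lemma}
\begin{proof}
A unitary change of coordinates does not affect $h$, so let $a=(1,0,\dots,0)$. Let $E_j$ be the projection onto the span of those monomials in $\cP_n$ whose degree in $z_2,\dots,z_d$ is at most $j$. For $j\leq n$, the operator $(Z_1^*)^{n-j}$ has the same kernel in $\cP_n$ as $E_j$, and it maps $\cQ_n$ into $\cQ_j$. Therefore
$$\Tr(E_jQ)\leq\rank(E_jQ)\leq h(j)\lesssim(j+1)^{m-1}.$$
The bound $\Tr(E_jQ)\lesssim(j+1)^{m-1}$ persists for $j>n$, where $E_j=\Pi_n$.

On a monomial of degree $j$ in $z_2,\dots,z_d$, the operator $Z_1^{*l}Z_1^l\Pi_n$ has the eigenvalue $\prod_{i=1}^l(1-\frac j{n+i})\leq t^j$, where $t=e^{-l/(2n)}$. Hence
$$\Tr(Z_1^{*l}Z_1^lQ\Pi_n)\leq(1-t)\sum_{j\geq0}t^j\Tr(E_jQ)\lesssim(1-t)^{1-m}\lesssim(n/l)^{m-1}.$$
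Now apply \eqref{moment}.
\end{proof}

\begin{definition}
A denominator is a finite sum $\Psi=\sum|u_i|^2$, where the $u_i$ are homogeneous polynomials whose common zero set contains no $V_\nu$.
\end{definition}

For example, $\Phi$ is a denominator. Let $\Psi_0=\sum|v_i|^2$, where the $v_i$ are homogeneous generators of $I$. Since $v_i(Z)^*Q=0$, equation \eqref{moment2} gives
\begin{equation}\label{support}
\int\Psi_0\,d\mu_n=O(1/n).
\end{equation}

\begin{lemma}\label{sublevel}
For each denominator $\Psi$ there is $\delta>0$ such that $\mu_n\{\Psi<\varepsilon\}\lesssim\varepsilon^\delta$ whenever $n^{-1/2}\leq\varepsilon\leq1$.
\end{lemma}
\begin{proof}
By \eqref{support}, $\mu_n\{\Psi_0\geq\varepsilon\}\lesssim1/(n\varepsilon)\leq\varepsilon$. The equations $\Psi=\Psi_0=0$ define a projective variety of dimension at most $m-2$. If it is empty, so is the set $\{\Psi<\varepsilon,\ \Psi_0<\varepsilon\}$ for small $\varepsilon$. Otherwise the \L ojasiewicz inequality places the image of that set within distance $O(\rho)$ of the variety, where $\rho=\varepsilon^\gamma\geq n^{-1/2}$. The image is thus covered by $O(\rho^{-2(m-2)})$ balls of radius $\rho$. By Lemma \ref{ball} with $l=\lfloor\rho^{-2}\rfloor$, each of these has mass $O(\rho^{2(m-1)})$. The total is $O(\rho^2)$.
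\end{proof}

\begin{lemma}\label{divide}
Let $\Psi$ be a denominator.
\begin{enumerate}
\item If $X\in\cA Q$ and $\Psi X\equiv0$, then $X\equiv0$.
\item Let $Y\in Q\cA Q$ be self-adjoint of degree zero, with $\tau_n(Y)=O(1/n)$. If $\Psi^2Y$ is $\equiv$ to a positive operator, then $Y\equiv0$.
\item If a polynomial $f(z,\bar z)$ vanishes on $V'\cap\bS$, then $fX\equiv0$ for all $X\in\cA_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be the operator of degree zero on $\cQ$ with $\la Hq,q\ra=d_n\int\Psi|q|^2d\sigma$ for $q\in\cQ_n$. The computation behind \eqref{moment} shows that $H\equiv\Psi Q$. Let $E$ be the spectral projection of $H|_{\cQ_n}$ for $[\varepsilon,\infty)$. Here $\varepsilon=n^{-\eta}$, and $\eta\in(0,1/2)$ will be small. If $q$ is a unit eigenvector with eigenvalue less than $\varepsilon$, then $d_n|q|^2d\sigma$ gives mass at least $1/2$ to $\{\Psi<2\varepsilon\}$. So Lemma \ref{sublevel} yields
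$$\rank(Q\Pi_n-E)\lesssim\varepsilon^\delta n^{m-1}.$$

In (1) we have $XH\equiv0$, and
$$\|X\Pi_n\|_2^2\lesssim\varepsilon^{-2}\|XH\Pi_n\|_2^2+\varepsilon^\delta n^{m-1}.$$
A small $\eta$ gives the claim.

In (2), $HYH$ is $\equiv$ to a positive operator. Multiply on both sides by the inverse of $H$ on the range of $E$. This shows that $EYE$ is positive up to an error of trace norm $O(\varepsilon^{-2}n^{m-1-\delta})$. Also $\|Y\Pi_n-EYE\|_1\lesssim\varepsilon^\delta n^{m-1}$. For small $\eta$, the operator $Y\Pi_n$ is therefore positive up to trace norm $O(n^{m-1-\delta})$. Hence $\|Y\Pi_n\|_1\leq\Tr(Y\Pi_n)+O(n^{m-1-\delta})$, and $Y\equiv0$.

For (3), choose a denominator $\Psi$ which vanishes on the components of $V$ of dimension less than $m$. Then $|\Psi f|^2\lesssim\Psi_0^\gamma$ on $\bS$. By \eqref{moment2}, \eqref{support} and H\"older's inequality, $\Psi fQ\equiv0$. Part (1) gives $fQ\equiv0$, and Lemma \ref{central} extends this to $\cA_0$.
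\end{proof}

\subsection{The normal directions}
Fix a free ultrafilter on the positive integers. Let $\tau$ be the limit of $\tau_n$ along it, and $\mu$ the weak$^*$ limit of $\mu_n$. By Lemma \ref{divide}(3), $\mu$ is supported on $V'\cap\bS$. By Lemma \ref{sublevel} for $\Phi$, it is concentrated on $V^\circ\cap\bS$.

Let $X\in Q\cA Q$. The Cauchy--Schwarz inequality and \eqref{moment2} give $|\tau(fX)|\lesssim\|f\|_{L^2(\mu)}$ for polynomials $f$. So there is a unique $\bE(X)\in L^2(\mu)$ with
$$\tau(fX)=\int f\,\bE(X)\,d\mu.$$
The function $\bE(X)$ depends only on the class of $X$ modulo $\approx$. We have $\bE(Q)=1$ and $\bE(fX)=f\bE(X)$. For $X\in\cA Q$ we also have $\bE(X^*X)\geq0$, because $\tau(|f|^2X^*X)\geq0$ for all $f$. We apply $\bE$ to multivectors coefficient by coefficient.

\begin{lemma}\label{normal}
Let $p\geq1$. For $\mu$-almost every $z$, the component of $\bE(C^p)(z)$ in $\bigwedge^{2p}\cN_z$ is zero.
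\end{lemma}
\begin{proof}
Consider the finitely many polynomials $\bar z_j^{\deg g_a}g_a$ and their conjugates. They are circle invariant and vanish on $V'$. At $z\in V^\circ\cap\bS$, their differentials span the annihilator of $\cT_z$. So it suffices to choose $f_1,\dots,f_{2p}$ among them and to prove that
$$\tau\big(f_0\la C^p,df_1\wedge\dots\wedge df_{2p}\ra\big)=0$$
for every monomial $f_0$. Put $A_j=Qf_j(Z,Z^*)Q$. If $f_0$ is not circle invariant, the operator inside $\tau$ has nonzero degree and there is nothing to prove. Otherwise all the $A_j$ preserve the finite dimensional space $\cQ_n$, and \eqref{expand} gives
$$\tau_n\big(N^pA_0[A_1,\dots,A_{2p}]\big)=\frac12\sum_{j\geq1}(-1)^{j-1}\tau_n\big(N[A_0,A_j]\,N^{p-1}Y_j\big).$$
The operators $N[A_0,A_j]$ and $N^{p-1}Y_{ij}$ are bounded, and $A_i\equiv0$ for $i\geq1$ by Lemma \ref{divide}(3). So the right side tends to zero. Lemma \ref{symbol} identifies the limit of the left side.
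\end{proof}

We can now show that the characteristic function has no tangential part in the limit.

\begin{thm}\label{saturate}
For every graded submodule, $\Phi b\approx\Lambda b$, and $\bE(C^p)=\vartheta^p$ for all $p\geq0$. If $\cF$ is generically reduced, then moreover
\begin{equation}\label{scalar}
\Phi C\equiv(\Phi\vartheta)Q.
\end{equation}
\end{thm}
\begin{proof}
Let $X$ be the column $(\Phi-\Lambda)b$. By \eqref{Lambda} and Lemma \ref{divide}(3),
\begin{equation}\label{XX}
X^*X\equiv\Phi^2b^*b-\Phi\,b^*\Lambda b.
\end{equation}
Lemma \ref{normal} with $p=1$ gives $\sum_{i,j}\varpi_{ij}\bE(C_{ij})=0$. Since $V'$ is a cone, $\varpi(z)z=0$. By \eqref{Cij}, the last equation therefore says that $\bE(b^*\Lambda b)=c\,\Phi$. Hence
$$0\leq\bE(X^*X)=\Phi^2\big(\bE(b^*b)-c\big).$$
So $\bE(b^*b)-c$ is non-negative almost everywhere. Its integral is zero by \eqref{total}. Thus $\tau(X^*X)=0$. The ultrafilter was arbitrary, and so $X\approx0$.

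The vector fields $n_l=\sum_j\Lambda_{jl}\partial_j$ have polynomial coefficients and are normal along $V^\circ$. From \eqref{Lambda}, \eqref{Cij} and $\Phi b\approx\Lambda b$, we get
$$\Phi^2C\approx(\Phi^2\vartheta)Q+D,\qquad D=\sum_{l,l'}(\delta_{ll'}Q-b_l^*b_{l'})\,\bar n_l\wedge n_{l'}.$$
Consequently, for every $W\in Q\cA Q$,
\begin{equation}\label{binomial}
\Phi^{2p}\,\bE(WC^p)=\sum_{j=0}^p\binom pj(\Phi^2\vartheta)^{p-j}\wedge\bE(WD^j),
\end{equation}
and $\bE(WD^j)(z)\in\bigwedge^{2j}\cN_z$. For $W=Q$, the purely normal component of the right side is $\bE(D^p)$. By Lemma \ref{normal}, it vanishes for every $p\geq1$. Only the term $j=0$ remains, and $\bE(C^p)=\vartheta^p$.

Now let $\cF$ be generically reduced, and let $g$ be one of the $g_a$. The ideal $(I:g)$ lies in no $\fp_\nu$. So its homogeneous generators $u$ form a denominator $\sum|u|^2$. For each such $u$ we have $(ug)(S)=0$. Lemma \ref{symbol}, applied to $S_i^*$ and $(ug)(S)$, gives
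$$\sum_j(u\,\partial_jg+g\,\partial_ju)\,C_{ij}\equiv0.$$
The terms with the factor $g$ drop out by Lemma \ref{divide}(3). Multiply by $\bar u$, sum over $u$ and use Lemma \ref{divide}(1). The result is $\sum_j(\partial_jg)C_{ij}\equiv0$. By \eqref{Cij} and Euler's identity, this reads $b_i^*(Gb)_a\equiv G_{ai}Q$. Since $\Lambda$ is a polynomial matrix times $G$, we obtain
\begin{equation}\label{bLb}
b_i^*(\Lambda b)_j\equiv\Lambda_{ji}Q.
\end{equation}
So \eqref{XX} becomes $X^*X\equiv\Phi^2Y$, where $Y=b^*b-cQ$. By \eqref{total} and Lemma \ref{divide}(2), $Y\equiv0$. Hence $X\equiv0$. Now \eqref{bLb} gives $\Phi\,b_i^*b_j\equiv\Lambda_{ji}Q$, which is \eqref{scalar}.
\end{proof}

\begin{lemma}\label{measure}
For every choice of the ultrafilter, $\mu=\dfrac1{2\pi^m}\displaystyle\sum_\nu e_\nu\sigma_\nu$.
\end{lemma}
\begin{proof}
A commutator of operators on $\cQ_n$ has trace zero. So Lemma \ref{symbol} and Theorem \ref{saturate} give $\int\la\vartheta,df\wedge dg\ra\,d\mu=0$ for circle invariant polynomials $f$ and $g$. As $\vartheta$ is bounded, this extends by $C^1$ approximation to all smooth functions on projective space.

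By \eqref{theta}, the integrand is a constant multiple of the Poisson bracket of the Fubini--Study form on the projective image of $V^\circ$. Let $f$ be supported in a Darboux chart of that manifold, and let $g$ be a coordinate there. We find that the first order distributional derivatives of the image of $\mu$ vanish in the chart. By connectedness and circle invariance, $\mu$ is a constant multiple of $\sigma_\nu$ on each $V_\nu\cap\bS$. For $m=1$, circle invariance alone gives this.

It remains to find the masses. Fix $\nu$ and choose a homogeneous $u\notin\fp_\nu$ which belongs to $\fp_{\nu'}^{e_{\nu'}}$ for all $\nu'\neq\nu$. The module $u\cF$ has length $e_\nu$ at $\fp_\nu$ and length zero at the other $\fp_{\nu'}$. Therefore
$$n^{1-m}\rank\big(u(S)\Pi_n\big)\longrightarrow\frac{e_\nu\deg V_\nu}{(m-1)!}.$$
Consider the eigenvalue counting measures of $u(S)^*u(S)|_{\cQ_n}$, multiplied by $n^{1-m}$. Their moments converge along the ultrafilter to those of the image of $\mu$ under $|u|^2$. Since their supports are uniformly bounded, they converge weakly. Hence
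$$\mu(V_\nu\cap\bS)\leq\mu\{u\neq0\}\leq\frac{e_\nu\deg V_\nu}{(m-1)!}.$$
By \eqref{hilb}, the right sides add up to $\mu(\bS)$. So equality holds for each $\nu$.
\end{proof}

\subsection{Computation of the trace}

\begin{thm}\label{main}
Let $k$ be a regular kernel, and let $M\subseteq\cP$ be a graded submodule whose quotient $\cF$ has dimension $m\geq1$. Let $A_1,\dots,A_{2m}$ be Toeplitz polynomials on $(H_k\otimes\bC^r)\ominus M$ with symbols $f_1,\dots,f_{2m}$, and put $\Omega=[A_1,\dots,A_{2m}]$.
\begin{enumerate}
\item In all cases,
$$\lim_{n\to\infty}\sum_{l=0}^n\Tr(\Pi_l\Omega\Pi_l)=\frac{m!}{(2\pi i)^m}\sum_\nu e_\nu\int_{V_\nu\cap\bB}df_1\wedge\dots\wedge df_{2m}.$$
\item If $\cF$ is generically reduced, then $\Omega$ is of trace class, and so \eqref{HH} holds.
\item If $\cF$ is not generically reduced, then some antisymmetric sum of $2m$ of the operators $T_1,T_1^*,\dots,T_d,T_d^*$ is not of trace class.
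\end{enumerate}
\end{thm}
\begin{proof}
(1) By multilinearity, assume that $A_j$ has degree $l_j$ and that $f_j(e^{it}z)=e^{il_jt}f_j(z)$. If $\sum l_j\neq0$, both sides vanish. So let $\sum l_j=0$.

Put $t_j(n)=\Tr(\Pi_nY_jA_j)$, with $t_j(n)=0$ for $n<0$. Then $\Tr(\Pi_nA_jY_j)=t_j(n-l_j)$. The truncated trace of $[A_j,Y_j]$ telescopes, and it tends to $-l_j\lim t_j(n)$ if this limit exists.

Let $\varphi_{ij}$ be the pairing of $\vartheta^{m-1}$ with the product of $df_1,\dots,df_{2m}$ from which $df_i$ and $df_j$ are omitted. By \eqref{expand}, Lemma \ref{symbol} and Theorem \ref{saturate}, the limit of $t_j(n)$ along any free ultrafilter is
$$\int\Big(\sum_{i<j}(-1)^{i-1}f_i\varphi_{ij}+\sum_{i>j}(-1)^if_i\varphi_{ij}\Big)f_j\,d\mu.$$
By Lemma \ref{measure}, this does not depend on the ultrafilter. So it is an ordinary limit, and the truncated traces of $\Omega$ converge to
\begin{equation}\label{limit}
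\frac12\sum_{i<j}(-1)^{i+j-1}(l_j-l_i)\int f_if_j\varphi_{ij}\,d\mu.
\end{equation}

Let $\Xi=\sum(z_j\partial_j-\bar z_j\bar\partial_j)$, so that $\Xi f_j=l_jf_j$. Let
$$\beta=\sum_i(-1)^{i-1}f_i\,df_1\wedge\dots\wedge\widehat{df_i}\wedge\dots\wedge df_{2m}.$$
Expanding along $\Xi$ shows that \eqref{limit} equals $\frac12\int\la\Xi\wedge\vartheta^{m-1},\beta\ra\,d\mu$. The field $i\Xi$ is the unit tangent to the circle orbits. By \eqref{theta}, $\Xi\wedge\vartheta^{m-1}$ is therefore $2(m-1)!\,(2i)^{-m}$ times the unit multivector which orients $V^\circ\cap\bS$ as a boundary. So Lemma \ref{measure} turns \eqref{limit} into
$$\frac{(m-1)!}{2(2\pi i)^m}\sum_\nu e_\nu\int_{V_\nu\cap\bS}\beta.$$
Since $d\beta=2m\,df_1\wedge\dots\wedge df_{2m}$, Stokes' theorem proves (1).

(2) The coefficients of $(\Phi\vartheta)^m$ are polynomials which vanish on $V'\cap\bS$. So $\Phi^mC^m\equiv0$, by \eqref{scalar} and Lemma \ref{divide}(3). Lemma \ref{divide}(1) gives $C^m\equiv0$, and Lemma \ref{symbol} gives $N^m\Omega\equiv0$. Thus $\|\Omega\Pi_n\|_1=O(n^{-1-\delta})$, which is summable.

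(3) Consider
$$X=N\sum_a[g_a(S)^*,g_a(S)]\equiv\sum_a\la C,d\bar g_a\wedge dg_a\ra.$$
Suppose that all the finitely many sums $\Omega$ named in (3) are of trace class. Each has a degree, so $\sum_n\|\Omega\Pi_n\|_1=\|\Omega\|_1<\infty$. We may thus choose the ultrafilter so that $n\|\Omega\Pi_n\|_1\to0$ along it for all of them. By Lemma \ref{symbol}, $\bE(WC^m)=0$ for every $W\in Q\cA Q$.

The terms of \eqref{binomial} contain different numbers of normal factors, so for $p=m$ each of them vanishes. Since $\vartheta^{m-1}\neq0$, the term $j=1$ gives $\bE(WD)=0$. Hence $\bE(WC)=\bE(W)\vartheta$. But $\la\vartheta,d\bar g_a\wedge dg_a\ra=0$. Taking $W\equiv X^*$, we conclude that
\begin{equation}\label{zero}
\tau(X^*X)=0.
\end{equation}

We shall contradict this. Choose $\nu$ with $\fp_\nu\cF_{\fp_\nu}\neq0$. For $\sigma_\nu$-almost every $\zeta$, the variety $V'$ is smooth at $\zeta$, and $\cF/J\cF$ is free over its local ring there. Fix such a $\zeta$. Let $(R,\fm)$ be the local ring of $\bC^d$ at $\zeta$. We claim that $J\cF_\zeta\not\subseteq\fm^2\cF_\zeta$.

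Write $\cF_\zeta=R^e/K$ with $e$ minimal. Freeness gives $K\subseteq JR^e$, and smoothness gives $JR\cap\fm^2=\fm JR$. If the claim failed, we would have $JR^e=K+\fm JR^e$. Nakayama's lemma would give $J\cF_\zeta=0$, contrary to the choice of $\nu$.

Take coordinates with $\zeta=(1,0,\dots,0)$. By the claim, there is a functional
$$\ell(f)=\la f(\zeta),v_0\ra+\sum_{j=1}^d\la\partial_jf(\zeta),v_j\ra,\qquad v_j\in\bC^r,$$
which vanishes on $M$ but not on $g\cP$, for one of the generators $g$ of $J$. For $f\in M$ we have $\la f(\zeta),v_1\ra=\ell((z_1-1)f)=0$. Also $\partial_1f(\zeta)=nf(\zeta)$ on $\cP_n$. So the term $j=1$ vanishes on both $M$ and $g\cP$, and we delete it. The norm of $\ell$ on $\cP_n$ is then $O(n^{1/2})$.

There is $v\neq0$ with $\ell(gf)=\la f(\zeta),v\ra$ for all $f$. Let $\kappa_\zeta^n(z)=\la z,\zeta\ra^n$ and $x_n=\kappa_\zeta^n\otimes v$. Since $\ell(gM)=0$, the vector $x_n$ lies in $\cQ_n$. Moreover $\ell(g(S)x_n)=\ell(gx_n)=|v|^2$, so $\|g(S)x_n\|\gtrsim n^{-1/2}$. On the other hand, $g_a(S)^*x_n=0$ for all $a$. Thus $\liminf\la Xx_n,x_n\ra>0$. Let $v^{(1)},\dots,v^{(r)}$ be an orthonormal basis of $\bC^r$. Fatou's lemma gives
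\begin{equation}\label{fatou}
\liminf_{n\to\infty}\int\sum_i\|X(\kappa_\zeta^n\otimes v^{(i)})\|^2\,d\mu(\zeta)>0.
\end{equation}

The operator $\int\la\,\cdot\,,\kappa_\zeta^n\ra\kappa_\zeta^n\,d\mu(\zeta)$ has the same norm as the integral operator on $L^2(\mu)$ with kernel $\la\zeta,\zeta'\ra^n$. Lemma \ref{ball} passes to the limit $\mu$, so this norm is $O(n^{1-m})$ by the Schur test. The integral in \eqref{fatou} is therefore $\lesssim\tau_n(X^*X)$. This contradicts \eqref{zero}.
\end{proof}

The simplest instance of (3) is the ideal $(z_2^2)$ in two variables, with $k=s$. There $[T_2^*,T_2]$ has the eigenvalues $1/(n+1)$ and $-1/n$ on $\cQ_n$ for $n\geq1$.

By Wirtinger's formula, the form $(2i)^{-m}\sum_{j_1<\dots<j_m}d\bar z_{j_1}\wedge dz_{j_1}\wedge\dots\wedge d\bar z_{j_m}\wedge dz_{j_m}$ restricts to the volume form of $V^\circ$. The volume of $V_\nu\cap\bB$ is $\pi^m\deg V_\nu/m!$. So the multiplicity of the module is a trace.

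\begin{corollary}
If $\cF$ is generically reduced, then
$$\sum_{j_1<\dots<j_m}\Tr[T_{j_1}^*,T_{j_1},\dots,T_{j_m}^*,T_{j_m}]=\sum_\nu e_\nu\deg V_\nu.$$
\end{corollary}

On the submodule, no hypothesis is needed. In the graded case, the following result removes the smoothness assumption from the theorem of \cite{FWX}.

\begin{thm}
Let $k$ be regular and let $M\subseteq\cP$ be any graded submodule. Define Toeplitz polynomials on the closure of $M$ by compression, as before. If $A_1,\dots,A_{2d}$ are such operators with symbols $f_1,\dots,f_{2d}$, then $[A_1,\dots,A_{2d}]$ is of trace class and
$$\Tr[A_1,\dots,A_{2d}]=\rank(M)\,\frac{d!}{(2\pi i)^d}\int_{\bB}df_1\wedge\dots\wedge df_{2d}.$$
\end{thm}
\begin{proof}
Use $d$ in place of $m$ in the definitions of $\equiv$ and $\tau_n$. Then $b\equiv0$. Indeed, \eqref{total} is $O(n^{d-2})$ whether $m<d$ or $m=d$, and $b$ has finite rank if $\cF$ is finite dimensional. For $R_j=Z_jP$ we get
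$$N[R_i^*,R_j]=NP[Z_i^*,Z_j]P+NB_jB_i^*\equiv(\delta_{ij}-\bar z_iz_j)P.$$
The proof of Lemma \ref{symbol}, with $P$ and $Q$ exchanged, now gives
$$N^p[A_1,\dots,A_{2p}]\equiv\la\vartheta^p,df_1\w\dots\w df_{2p}\ra P,$$
where $\vartheta$ is the bivector \eqref{theta} of the variety $\bC^d$. Since $\vartheta^d=0$ on $\bS$, the sum of length $2d$ is of trace class.

Apply Lemma \ref{measure} to $\cP$, and also to $\cF$ when $m=d$. It shows that $\tau_n(fP)$ converges to $\rank(M)/(2\pi^d)$ times the integral of $f$ against surface measure. The computation in the proof of Theorem \ref{main}(1) finishes the argument.
\end{proof}

\begin{remark}
The grading is used throughout, above all in \eqref{total}. Schatten estimates for non-homogeneous polynomial submodules have been obtained in \cite{DFT2}. We do not know whether \eqref{HH} holds in that generality.
\end{remark}

\begin{remark}
Several earlier ideas have entered the proof. Reading traces of defect operators and commutators from the Hilbert polynomial goes back to Arveson \cite{Arv} and Guo--Wang \cite{GW}. The Hilbert--Schmidt comparison in Lemma \ref{central} is of Fuglede type, cf.\ \cite{Wei}. The vanishing of $\vartheta^m$ is the familiar reason for the cancellation on a smooth boundary \cite{HH,BG}. What is added here is Theorem \ref{saturate} together with the control of the singular set in Lemmas \ref{ball}--\ref{divide}, and their consequences.
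\end{remark}

\begin{thebibliography}{99}
\bibitem{Arv} W. Arveson, {\em The curvature invariant of a Hilbert module over $\bC[z_1,\dots,z_d]$}, J. Reine Angew. Math. 522 (2000).
\bibitem{BJ} T. Bhattacharyya and A. Jindal, {\em Kernels with complete Nevanlinna-Pick factors and the characteristic function}, arXiv preprint, 2023.
\bibitem{BM} E. Bierstone and P. Milman, {\em Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988).
\bibitem{BG} L. Boutet de Monvel and V. Guillemin, {\em The Spectral Theory of Toeplitz Operators}, Princeton University Press, 1981.
\bibitem{BD} C. Bruce and A. Dor-On, {\em A proof of the Arveson-Douglas conjecture}, arXiv:2611.37464.
\bibitem{Chi} E. M. Chirka, {\em Complex Analytic Sets}, Kluwer, 1989.
\bibitem{DFT} L. Ding, X. Fang and X. Tang, {\em The homogeneous Arveson--Douglas theorem}, arXiv:2611.41335.
\bibitem{DFT2} L. Ding, X. Fang and X. Tang, {\em Essential normality and Schatten estimates for polynomial submodules of the Drury--Arveson shift}, arXiv:2612.05981.
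\bibitem{Dou} R. G. Douglas, {\em A new kind of index theorem}, arXiv:math/0507542.
\bibitem{EE} M. Engli\v{s} and J. Eschmeier, {\em Geometric Arveson-Douglas conjecture}, Adv. Math. 274 (2015).
\bibitem{FWX} Q. Fang, Y. Wang and J. Xia, {\em The Helton-Howe trace formula for submodules}, J. Funct. Anal. 281 (2021).
\bibitem{GW} K. Guo and K. Wang, {\em Essentially normal Hilbert modules and $K$-homology}, Math. Ann. 340 (2008).
\bibitem{HH} J. W. Helton and R. Howe, {\em Traces of commutators of integral operators}, Acta Math. 135 (1975).
\bibitem{McT} S. McCullough and T. Trent, {\em Invariant subspaces and Nevanlinna-Pick kernels}, J. Funct. Anal. 178 (2000).
\bibitem{TWZ} X. Tang, Y. Wang and D. Zheng, {\em Helton-Howe trace, Connes-Chern character and Toeplitz quantization of Bergman spaces}, Adv. Math. 433 (2023).
\bibitem{WX} Y. Wang and J. Xia, {\em Essential normality for quotient modules and complex dimensions}, J. Funct. Anal. 276 (2019).
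\bibitem{Wei} G. Weiss, {\em The Fuglede commutativity theorem modulo the Hilbert-Schmidt class and generating functions for matrix operators. I}, Trans. Amer. Math. Soc. 246 (1978).
\bibitem{Xia} J. Xia, {\em The Helton-Howe trace formula for the Drury-Arveson space}, preprint.
\end{thebibliography}

\end{document}
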